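# A short proof of the seminormal form for Weyl groups and Iwahori-Hecke algebras

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We give a short proof that the seminormal formulas of Young and Hoefsmit define all the irreducible representations of the Weyl groups and Iwahori-Hecke algebras of types $A$, $B$ and $D$, and we include type $G_2$. The main point is that the difference of the two sides of the braid relation interchanges two diagonal operators. This leaves only one coefficient to compare, and on both sides it is a product of the same three numbers. Semisimplicity and the branching rule are consequences of the proof.

## 0. INTRODUCTION

The central result of Ram's paper [R1] (Theorems 4.26 and 4.28 there, originally due to Hoefsmit) says that certain explicit matrices, indexed by standard tableaux, give a complete set of irreducible seminormal representations of the Iwahori-Hecke algebra of type $B_n$. This paper proves that result, and its companions for the Weyl groups and for types $A$, $D$ and $G_2$, using only the dimension of the algebra and the elementary theory of semisimple modules. A reader who knows the formulas can go straight to Lemma (2.1) and Step 3 of Theorem (3.7).

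The theorems are classical. What I believe to be new is Lemma (2.1) and its use in proving the braid relation. I have not found the lemma in the literature, although something so elementary may have been noticed before.

*The braid relation*

The direct way to prove the theorem is to check the defining relations, prove irreducibility, and count dimensions. The only laborious part is the relation $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$. Applied to a tableau, each side has up to six terms. Several coefficients agree only because of identities between rational functions in three variables, and one must also account for the terms lost when a tableau ceases to be standard.

Lemma (2.1), whose proof takes a few lines, disposes of five of the six terms at once, whatever the positions of the boxes. The sixth requires no calculation. As a result, the only matrices that we ever compute with have size at most $2\times2$.

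*History*

Young [Y] found the formulas for the Weyl groups and Hoefsmit [H] found those for the Iwahori-Hecke algebras; for these two sources I rely on the account in [R1]. Wenzl [W] treated type $A$ independently, and Ariki and Koike [AK] treated the cyclotomic algebras. The present proof follows the direct plan of [H], [W] and [AK].

Other proofs put the work in other places. Ram [R1] starts from semisimplicity, the branching rule and some character values, and uses a theorem of Brieskorn-Saito and Deligne on central elements of braid groups. Okounkov and Vershik [OV] prove that restriction is multiplicity free and classify the joint spectrum of the Jucys-Murphy elements. Ogievetsky and Poulain d'Andecy [OP] extend this to cyclotomic algebras and construct the modules by means of an auxiliary algebra. One can also pass to the affine Hecke algebra and use its polynomial representation [Lu] or its intertwining operators [R2], [R3]. The braid relation for the latter needs either a long calculation [R2, Prop. 3.2] or generic principal series modules [R3, Prop. 2.7]. None of these tools is needed here.

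Several ideas below are borrowed. The diagonal operators and their recursion are the Jucys-Murphy elements of [H] and [R1]. The equality of triple products in Step 3 of Theorem (3.7) is one of the conditions on a seminormal coefficient system in Hu and Mathas [HM]. Proving an identity by showing that both sides are intertwiners and then comparing one coefficient is familiar from the Yang-Baxter equation [J]. The induction for irreducibility is the classical one, and the dimension count is the up-down argument for differential posets [St]. The description of type $D$ as a fixed subalgebra is in Ram and Ramagge [RR].

## 1. WHAT DO WE ASSUME?

We work in any one of three settings:

(i) $K=\mathbb C(p,q)$, with $p,q$ indeterminates;

(ii) $K=\mathbb C(q)$, with $p=1$;

(iii) $K=\mathbb C$, with $p=q=1$.

Throughout, $z=q-q^{-1}$. The Iwahori-Hecke algebra $H$ of a Weyl group $W$ is the $K$-algebra with generators $T_i$ subject to the braid relations of $W$ and to $T_i^2=(p-p^{-1})T_i+1$ for short simple roots, $T_i^2=zT_i+1$ for long ones. When there is one root length, all roots count as long. In setting (iii), $H=\mathbb CW$. We use the standard fact [Bou, Ch. IV, §2, Ex. 23] that

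$$\dim_K H=|W|. \tag{1.1}$$

Suppose that $V^\lambda$ are finitely many nonzero finite dimensional $H$-modules, and consider

$$\rho\colon H\longrightarrow\bigoplus_\lambda \operatorname{End}_K(V^\lambda). \tag{1.2}$$

If $\rho$ is bijective, then $H$ is split semisimple and the $V^\lambda$ are a complete set of nonisomorphic irreducible modules. To prove that $\rho$ is bijective we may replace $K$ by its algebraic closure. By Wedderburn's theorem, $\rho$ is then surjective as soon as the $V^\lambda$ are irreducible and pairwise nonisomorphic. It remains in that case to check that $\sum_\lambda(\dim V^\lambda)^2=|W|$.

For a chain $K=H_0\subseteq\cdots\subseteq H_n$, *seminormal* bases are defined recursively. A basis of an irreducible $H_n$-module is seminormal if $n=0$, or if it can be partitioned into seminormal bases of irreducible $H_{n-1}$-submodules.

## 2. THE BRAID RELATION

**Lemma 2.1.** *Let $S,T,X$ be elements of a $K$-algebra with $S^2=zS+1$ and $T^2=zT+1$. Put*

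$$Y=TSXST,\qquad \Delta=STS-TST.$$

*If $X$ commutes with $T$ and $Y$ commutes with $S$, then*

$$\Delta X=Y\Delta\qquad\text{and}\qquad X\Delta=\Delta Y.$$

*Proof.* We have $S^{-1}=S-z$, $T^{-1}=T-z$ and $TSX=YT^{-1}S^{-1}$. Therefore

$$\begin{aligned}
\Delta X&=S(TSX)-(TSX)T\\
&=Y\big(S(T-z)(S-z)-(T-z)(S-z)T\big)\\
&=Y\big(\Delta-z(S^2-zS)+z(T^2-zT)\big)=Y\Delta .
\end{aligned}$$

The hypotheses, and the elements $Y$ and $\Delta$, are unchanged when all products are read backwards. So the same calculation gives $X\Delta=\Delta Y$. ∎

## 3. TYPE $B_n$

*The algebra*

The algebra $H_n=HB_n(p^2,q^2)$ has dimension $2^nn!$. Its generators are $T_1,\dots,T_n$ and its relations are

$$\begin{aligned}
&\text{(a)}\quad T_1^2=(p-p^{-1})T_1+1,\qquad T_i^2=zT_i+1\quad(2\le i\le n),\\
&\text{(b)}\quad T_iT_j=T_jT_i\quad(|i-j|>1),\\
&\text{(c)}\quad T_1T_2T_1T_2=T_2T_1T_2T_1,\\
&\text{(d)}\quad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(2\le i\le n-1).
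\end{aligned}\tag{3.1}$$

We put $H_0=K$.

*Shapes and standard tableaux*

A *shape* $\lambda=(\alpha,\beta)$ is a pair of partitions, viewed as a set of boxes. A box $b$ has *sign* $\operatorname{sgn}(b)=1$ if it is in $\alpha$ and $\operatorname{sgn}(b)=-1$ if it is in $\beta$. If it lies in row $r$ and column $c$, its *content* is $\operatorname{ct}(b)=c-r$. Two boxes are *adjacent* if they have the same sign and share an edge. A box is *removable* or *addable* if removing or adding it yields a shape.

A *standard tableau* $L$ of a shape with $n$ boxes is a filling by $1,\dots,n$ which increases along the rows and down the columns of each partition. Write $L(k)$ for the box containing $k$, and $s_iL$ for the filling with $i-1$ and $i$ exchanged. We need two observations.

**(3.2)** *The filling $s_iL$ is standard exactly when $L(i-1)$ and $L(i)$ are not adjacent. If it is standard and these boxes have the same sign, their contents differ by at least $2$.*

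Indeed, the exchange alters only the relative order of these two entries, and consecutive entries in the same row or column are adjacent. If $s_iL$ is standard, both boxes are removable from the shape filled by $1,\dots,i$. When they have the same sign, one therefore lies strictly above and strictly to the right of the other.

**(3.3)** *Two distinct boxes with the same sign and content hold entries of $L$ that differ by at least $3$.*

Indeed, the boxes immediately to the right of and immediately below the upper box both hold intermediate entries.

*Seminormal representations*

For boxes $a,b$ that differ in sign or in content, define rational functions of $p,q$ by

$$\operatorname{CT}(b)=\operatorname{sgn}(b)\,p^{\operatorname{sgn}(b)}q^{2\operatorname{ct}(b)},\qquad
t(a,b)=\frac{z}{1-\operatorname{CT}(a)/\operatorname{CT}(b)},$$

$$u(a,b)=\begin{cases}0,&\text{if $a,b$ are adjacent,}\\ q^{-1}+t(a,b),&\text{otherwise.}\end{cases}$$

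The function $t(a,b)$ is regular at $p=q=1$, where its value is

$$\frac1{\operatorname{ct}(b)-\operatorname{ct}(a)}\ \text{ if the signs agree,}\qquad 0\ \text{ if they differ.} \tag{3.4}$$

So $t$ and $u$ make sense in all three settings. Let $V^\lambda$ have a basis $\{v_L\}$ indexed by the standard tableaux of shape $\lambda$, and put $v_L=0$ for nonstandard $L$. Define

$$\begin{aligned}
T_1v_L&=\operatorname{CT}(L(1))\,v_L,\\
T_iv_L&=t(a,b)\,v_L+u(a,b)\,v_{s_iL}\qquad(i\ge2),
\end{aligned}\tag{3.5}$$

where $a=L(i-1)$ and $b=L(i)$. These are the formulas of [R1, (4.27)].

If $a,b$ are adjacent, then $T_iv_L=qv_L$ when $b$ is to the right of $a$, and $T_iv_L=-q^{-1}v_L$ when $b$ is below $a$. If they are not adjacent, then $u(a,b)\ne0$ in all three settings, because its value at $p=q=1$ is nonzero by (3.2) and (3.4).

*Remark 3.6.* The Weyl group coefficient printed in [R1, (4.14) and (5.5)] needs a factor $\frac12$, and must be read as $0$ when the signs differ. As printed, it makes $s_2$ act by $2$ for the shape $((2),\emptyset)$. The correct coefficient is (3.4).

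**Theorem 3.7.** (Young [Y], Hoefsmit [H]) *In each of the three settings, the formulas (3.5) make $V^\lambda$ an $H_n$-module.*

*Proof.* It is enough to treat setting (i), since the relations then specialize. Define diagonal operators $X_kv_L=\operatorname{CT}(L(k))v_L$, so that $T_1=X_1$. The eigenvalues of $T_1$ lie in $\{p,-p^{-1}\}$, which gives its quadratic relation.

*Step 1.* For $i\ge2$ we claim that

$$T_i^2=zT_i+1\qquad\text{and}\qquad T_iX_{i-1}=X_i(T_i-z).$$

Fix $L$, let $a=L(i-1)$, $b=L(i)$, and write $x=\operatorname{CT}(a)$, $y=\operatorname{CT}(b)$, $t=t(a,b)$, $t'=t(b,a)$. By the definition of $t$,

$$t+t'=z,\qquad tx=y(t-z),\qquad t'y=x(t'-z).$$

If $s_iL$ is not standard, then $T_i$ acts on $v_L$ by $t\in\{q,-q^{-1}\}$, and both claims hold on $v_L$. Otherwise, on the span of $v_L$ and $v_{s_iL}$,

$$T_i=\begin{pmatrix}t&q^{-1}+t'\\ q^{-1}+t&t'\end{pmatrix},\qquad
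X_{i-1}=\begin{pmatrix}x&0\\0&y\end{pmatrix},\qquad
X_i=\begin{pmatrix}y&0\\0&x\end{pmatrix}.$$

The first matrix has trace $z$ and determinant $-q^{-2}-q^{-1}z=-1$, which proves the first claim. The second holds visibly off the diagonal, and on the diagonal it is the pair of identities above. Together the claims give (3.1a) and

$$X_i=T_iX_{i-1}T_i. \tag{3.8}$$

*Step 2.* For $i\ge2$, the operator $T_i$ moves only the entries $i-1$ and $i$, with coefficients that depend only on their boxes. Hence it commutes with $X_k$ for $k\ne i-1,i$, and with $T_j$ for $|i-j|>1$. This is (3.1b). By (3.8), relation (3.1c) says that the diagonal operators $X_1$ and $X_2$ commute.

*Step 3.* Let $\Delta=T_iT_{i+1}T_i-T_{i+1}T_iT_{i+1}$. By Steps 1 and 2, Lemma (2.1) applies with $S=T_i$, $T=T_{i+1}$, $X=X_{i-1}$ and $Y=X_{i+1}$. Thus

$$\Delta X_{i-1}=X_{i+1}\Delta,\qquad X_{i-1}\Delta=\Delta X_{i+1}.$$

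Let $a,b,c$ be the boxes containing $i-1,i,i+1$ in $L$, and suppose that $v_M$ occurs in $\Delta v_L$ with nonzero coefficient. Then $M$ is obtained from $L$ by permuting these three entries, and the two identities give

$$\operatorname{CT}(M(i+1))=\operatorname{CT}(a),\qquad \operatorname{CT}(M(i-1))=\operatorname{CT}(c).$$

By (3.3), $\operatorname{CT}$ takes distinct values on $a,b,c$. So $M$ has $i-1,i,i+1$ in the boxes $c,b,a$.

To reverse three boxes in three steps, one must make an exchange at every step. The two words in $\Delta$ therefore reach $M$ only by the routes

$$abc\to bac\to bca\to cba\qquad\text{and}\qquad abc\to acb\to cab\to cba .$$

Each route contributes $u(a,b)\,u(a,c)\,u(b,c)$. This is also true of a route that leaves the standard tableaux, since the step at which it does so has $u=0$. The contributions cancel, a contradiction. Hence $\Delta=0$, which is (3.1d). ∎

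**Theorem 3.9.** (Young [Y], Hoefsmit [H]) *In each of the three settings, $\rho\colon H_n\to\bigoplus_{|\lambda|=n}\operatorname{End}_K(V^\lambda)$ is an isomorphism. Thus the $V^\lambda$ are a complete set of nonisomorphic irreducible $H_n$-modules. Each basis $\{v_L\}$ is seminormal for the chain $H_0\subseteq\cdots\subseteq H_n$.*

*Proof.* Write $\mu\to\lambda$ if $\lambda$ is obtained by adding a box to $\mu$. The generators $T_1,\dots,T_{n-1}$ do not move the entry $n$. Grouping tableaux by the position of $n$ therefore gives

$$V^\lambda=\bigoplus_{\mu\to\lambda}V^\mu\qquad\text{as $H_{n-1}$-modules,} \tag{3.10}$$

compatibly with the bases. Seminormality will thus follow from irreducibility.

As in section 1, assume that $K$ is algebraically closed. We show by induction on $n$ that the $V^\lambda$ are irreducible and pairwise nonisomorphic. For $n=1$ they are the two one-dimensional modules $T_1\mapsto p$ and $T_1\mapsto-p^{-1}$. Let $n\ge2$.

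*Step 1.* By induction, a nonzero submodule $N\subseteq V^\lambda$ is the sum of some of the summands in (3.10). Suppose that it contains $V^{\lambda\setminus b}$, and let $a$ be another removable box. Choose $L$ with $L(n)=b$ and $L(n-1)=a$. Since $u(a,b)\ne0$, the vector $T_nv_L\in N$ has a nonzero component in $V^{\lambda\setminus a}$. So $N$ contains that summand too, and $N=V^\lambda$.

*Step 2.* Suppose that $V^\lambda\cong V^\nu$ with $\lambda\ne\nu$. By (3.10), $\lambda$ and $\nu$ have the same predecessors. A common predecessor must be $\mu=\lambda\cap\nu$, so each of $\lambda,\nu$ has only one removable box.

Extend a standard tableau of shape $\mu$ to tableaux $L,M$ of shapes $\lambda,\nu$. Both modules restrict to $V^\mu$, so by Schur's lemma the isomorphism sends $v_L$ to a nonzero multiple of $v_M$. Neither $s_nL$ nor $s_nM$ is standard, as there is no second removable box. Hence $n$ is to the right of $n-1$ in one of $L,M$ and below it in the other. Then $T_n$ acts on $v_L$ and $v_M$ by the distinct scalars $q$ and $-q^{-1}$, in some order, a contradiction.

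*Step 3.* It remains to count dimensions. Put $d_\lambda=\dim V^\lambda$. Two distinct shapes of the same size have a common successor (their union) exactly when they have a common predecessor (their intersection). Also, every shape has two more addable boxes than removable ones. Using these facts and (3.10), we obtain by induction on $m=|\mu|$ that

$$\sum_{\lambda:\,\mu\to\lambda}d_\lambda
=\sum_{\lambda:\,\mu\to\lambda}\ \sum_{\nu:\,\nu\to\lambda}d_\nu
=2d_\mu+\sum_{\kappa:\,\kappa\to\mu}\ \sum_{\nu:\,\kappa\to\nu}d_\nu
=2d_\mu+2m\,d_\mu .$$

Consequently

$$\sum_{|\lambda|=n}d_\lambda^2=\sum_{|\mu|=n-1}d_\mu\sum_{\lambda:\,\mu\to\lambda}d_\lambda=2n\sum_{|\mu|=n-1}d_\mu^2,$$

and so $\sum_{|\lambda|=n}d_\lambda^2=2^nn!=\dim H_n$. ∎

Setting (i) gives Theorems 4.26 and 4.28 of [R1], and setting (iii) gives its Theorems 4.15 and 4.18.

*Jucys-Murphy elements*

*Remark 3.11.* The eigenvalues of the Jucys-Murphy elements come out as well. By (3.8), $T_k\cdots T_2T_1T_2\cdots T_k$ acts on $v_L$ by $\operatorname{CT}(L(k))$. In setting (iii), where $T_k=s_k$, this says that the sign change $e_k=(k,-k)$ acts by $\operatorname{sgn}(L(k))$. The sums of reflections

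$$m_k=\sum_{j<k}\big((j,k)(-j,-k)+(j,-k)(-j,k)\big)$$

are determined by $m_1=0$ and $m_ks_k-s_km_{k-1}=1+e_{k-1}e_k$. By (3.4) and (3.5), the diagonal operators $v_L\mapsto2\operatorname{ct}(L(k))v_L$ obey the same recursion. Hence $m_kv_L=2\operatorname{ct}(L(k))v_L$.

## 4. TYPE $A_{n-1}$

Work in setting (ii) or (iii). The algebra $HA_{n-1}$ has generators $T_2,\dots,T_n$ and those relations of (3.1) which do not involve $T_1$. In setting (iii) it is $\mathbb CS_n$. The following gives Theorems 3.12, 3.14, 3.22 and 3.23 of [R1].

**Theorem 4.1.** (Young [Y], Hoefsmit [H]) *With the action (3.5), the spaces $V^{(\alpha,\emptyset)}$, $|\alpha|=n$, are a complete set of nonisomorphic irreducible $HA_{n-1}$-modules, and their bases $\{v_L\}$ are seminormal.*

*Proof.* Since $p=1$, putting $T_1=1$ in (3.1) shows that $HA_{n-1}=H_n/(T_1-1)$. By Theorem (3.9), this quotient is the sum of those $\operatorname{End}_K(V^\lambda)$ for which $T_1$ acts as the identity on $V^\lambda$. That happens exactly when no standard tableau of shape $\lambda=(\alpha,\beta)$ has $1$ in $\beta$, that is, when $\beta=\emptyset$. Seminormality follows from (3.10). ∎

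## 5. TYPE $D_n$, $n\ge4$

*The algebra*

Work in setting (ii) or (iii), so that $T_1^2=1$. The algebra $HD_n$ has dimension $2^{n-1}n!$. Its generators $\tilde T_1,\dots,\tilde T_n$ satisfy $\tilde T_i^2=z\tilde T_i+1$. The pairs $\{1,3\}$ and $\{i,i+1\}$, $i\ge2$, satisfy the three-term braid relation, and all other pairs commute. Let $\varepsilon$ be the automorphism of $H_n$ which negates $T_1$ and fixes the other generators, and let $H_n^\varepsilon$ be its fixed subalgebra.

**Proposition 5.1.** *The assignment $\tilde T_1\mapsto T_1T_2T_1$, $\tilde T_i\mapsto T_i$ $(i\ge2)$ is an isomorphism $HD_n\cong H_n^\varepsilon$.*

*Proof.* Conjugation by $T_1$ fixes $T_3,\dots,T_n$, so $T_1T_2T_1$ satisfies the same quadratic relation as $T_2$ and the same relations with these generators. It commutes with $T_2$ by (3.1c). Thus we have a homomorphism.

The algebra $H_n^\varepsilon$ is spanned by the words containing $T_1$ an even number of times. Each such word is a product of elements $T_i$ and $T_1T_iT_1$ with $i\ge2$, so the homomorphism is onto $H_n^\varepsilon$. Multiplication by $T_1$ interchanges the two eigenspaces of $\varepsilon$, so $\dim H_n^\varepsilon=2^{n-1}n!=\dim HD_n$. ∎

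*Representations*

Each $V^\lambda$ is now an $HD_n$-module. The generators $\tilde T_i$, $i\ge2$, act as in (3.5). If $s_2L$ is standard then $a=L(1)$ and $b=L(2)$ have opposite signs, so in all cases

$$\tilde T_1v_L=t(a,b)\,v_L-u(a,b)\,v_{s_2L}.$$

Let $\sigma L$ be the tableau obtained by interchanging the two components of $L$, and define an involution of $\bigoplus_\lambda V^\lambda$ by $\sigma v_L=v_{\sigma L}$. Let $V^{(\alpha,\alpha)^\pm}$ be the span of the vectors $v_L\pm v_{\sigma L}$ in $V^{(\alpha,\alpha)}$. These are the two eigenspaces of $\sigma$ there, and both are nonzero because $\sigma L\ne L$. The following gives the results numbered 5.8, 5.9, 5.18 and 5.19 in [R1].

**Theorem 5.2.** (Young [Y], Hoefsmit [H]) *As $HD_n$-modules,*

$$V^{(\alpha,\beta)}\cong V^{(\beta,\alpha)}\qquad\text{and}\qquad V^{(\alpha,\alpha)}=V^{(\alpha,\alpha)^+}\oplus V^{(\alpha,\alpha)^-}.$$

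*The modules $V^{(\alpha,\beta)}$, for unordered pairs $\alpha\ne\beta$ with $|\alpha|+|\beta|=n$, together with the $V^{(\alpha,\alpha)^\pm}$, for $2|\alpha|=n$, are a complete set of nonisomorphic irreducible $HD_n$-modules.*

*Proof.* Since $p=1$, interchanging the components negates every $\operatorname{CT}(b)$ and leaves $t$ and $u$ unchanged. Hence $\sigma\rho(h)\sigma=\rho(\varepsilon h)$ for all $h\in H_n$. By Theorem (3.9) and Proposition (5.1), $\rho$ identifies $HD_n$ with the set of elements of $\bigoplus_\lambda\operatorname{End}_K(V^\lambda)$ that commute with $\sigma$. This gives the two displayed statements.

For $\alpha\ne\beta$, such an element is arbitrary on $V^{(\alpha,\beta)}$ and is then determined on $V^{(\beta,\alpha)}$. On $V^{(\alpha,\alpha)}$ it is an arbitrary operator preserving the two eigenspaces of $\sigma$. So $HD_n$ is the direct sum of the full endomorphism algebras of the listed modules. ∎

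## 6. TYPE $G_2$

The algebra $HG_2$ has dimension $12$. Its generators $T_1,T_2$ satisfy the quadratic relations (3.1a) and $(T_1T_2)^3=(T_2T_1)^3$. The following gives Theorems 6.7 and 6.11 of [R1].

**Theorem 6.1.** (Ram [R1]) *In each of the three settings, a complete set of nonisomorphic irreducible representations of $HG_2$ consists of the four one-dimensional representations with $T_1\in\{p,-p^{-1}\}$ and $T_2\in\{q,-q^{-1}\}$, and the two representations*

$$T_1=\begin{pmatrix}p&0\\0&-p^{-1}\end{pmatrix},\qquad
T_2=\begin{pmatrix}a&q-a\\q^{-1}+a&z-a\end{pmatrix},\qquad
a=\frac{\eta+p^{-1}z}{p+p^{-1}},\quad\eta=\pm1 .$$

*They are seminormal for the chain $K\subseteq K[T_1]\subseteq HG_2$.*

*Proof.* The one-dimensional cases are clear. The two matrices have determinant $-1$ and traces $p-p^{-1}$ and $z$, so they satisfy the quadratic relations. Their product has determinant $1$ and trace $\eta$. Since $x^2-\eta x+1$ divides $x^3+\eta$, we get $(T_1T_2)^3=-\eta$. The same holds for the conjugate $T_2T_1$, which proves the braid relation.

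The matrix $T_1$ is diagonal with distinct eigenvalues. The off-diagonal entries of $T_2$ are nonzero, as their values at $p=q=1$ are $1\mp\eta/2$. So both representations are seminormal and are irreducible over the algebraic closure of $K$. They are distinguished by the trace of $T_1T_2$. Finally $4\cdot1^2+2\cdot2^2=12$, so (1.2) is bijective. ∎

## REFERENCES

[AK] S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr S_n$ and construction of its irreducible representations*, Adv. Math. **106** (1994), 216–243.

[Bou] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4, 5 et 6, Hermann, Paris, 1968.

[H] P. N. Hoefsmit, *Representations of Hecke algebras of finite groups with BN-pairs of classical type*, Ph.D. thesis, University of British Columbia, 1974.

[HM] J. Hu and A. Mathas, *Seminormal forms and cyclotomic quiver Hecke algebras of type A*, arXiv:1304.0906.

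[J] M. Jimbo, *Quantum R matrix for the generalized Toda system*, Comm. Math. Phys. **102** (1986), 537–547.

[Lu] G. Lusztig, *Equivariant K-theory and representations of Hecke algebras*, Proc. Amer. Math. Soc. **94** (1985), 337–342.

[OP] O. V. Ogievetsky and L. Poulain d'Andecy, *Jucys-Murphy elements and representations of cyclotomic Hecke algebras*, arXiv:1206.0612.

[OV] A. Yu. Okounkov and A. M. Vershik, *A new approach to the representation theory of the symmetric groups. II*, arXiv:math/0503040.

[R1] A. Ram, *Seminormal representations of Weyl groups and Iwahori-Hecke algebras*, Proc. London Math. Soc. (3) **75** (1997), 99–133. Numbering here follows arXiv:math/9511223.

[R2] A. Ram, *Skew shape representations are irreducible*, arXiv:math/0401326.

[R3] A. Ram, *Calibrated representations of affine Hecke algebras*, arXiv:math/0401323.

[RR] A. Ram and J. Ramagge, *Affine Hecke algebras, cyclotomic Hecke algebras and Clifford theory*, arXiv:math/0401322.

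[St] R. P. Stanley, *Differential posets*, J. Amer. Math. Soc. **1** (1988), 919–961.

[W] H. Wenzl, *Hecke algebras of type $A_n$ and subfactors*, Invent. Math. **92** (1988), 349–383.

[Y] A. Young, *On quantitative substitutional analysis* (fifth and sixth papers), Proc. London Math. Soc. (2) **31** (1930), 273–288, and **34** (1932), 196–230.
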